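# Detecting subtle temperature changes optimally without knowing the Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

An autoencoder has been reported to separate samples of a lattice scalar field at two temperatures better than the correlation function does. We construct a detector that is provably almost as good as any method can be. It is the code length of the sample under a fixed mixture of Gibbs distributions, and it depends on neither the couplings nor the temperatures. For the $\phi^4$ field on $N$ sites, its error exceeds that of an observer who knows the Hamiltonian and both temperatures by $O(\ln^2N/N)$. This holds in every dimension and phase, including critical points. On the $28\times28$ benchmark where the autoencoder gave $1-\mathrm{AUC}=3\times10^{-3}$, we prove $1-\mathrm{AUC}<10^{-12}$. Likewise, a single quantum observable attains the Helstrom limit up to $O(\ln^2N/N)$ for every translation-invariant finite-range qubit Hamiltonian at every positive temperature. For classes of $e^R$ Hamiltonians with $\ln N\lesssim R\lesssim\sqrt N$, the worst-case cost of not knowing the Hamiltonian is of order $R^2/N$.

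## I. Introduction

Machine learning is now a standard way to read macroscopic information from microscopic snapshots. Its first successes in statistical physics concerned phase boundaries [1], where configurations change visibly. A small change of temperature is harder to see, because thermal fluctuations mask it. Yang, Zheng, Zhou, Li and Yin [2] studied this problem for a two-dimensional $\phi^4$ field. They found numerically that a classifier built on an autoencoder outperforms the two-point function, principal component analysis and t-SNE. They also asked how small a macroscopic change can be detected, motivated by systems whose relevant observables are unknown.

When the Hamiltonian is known, the best classifier thresholds the energy. Aoki, Fujita and Kobayashi [3] showed that an exactly optimal network must in effect compute the energy. Later work expressed optimal predictors through the underlying distributions and their Fisher information [4], and optimal coarse-grained energy measurements are known in quantum thermometry [5]. Configurational thermometers [6] and pseudolikelihood estimators [7] work from one sample, but they take the interaction as input. Without the Hamiltonian an absolute temperature cannot be identified [8], although one can still ask which of two samples is hotter.

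A separate line of work uses lossless compression as an empirical measure of entropy in classical and quantum systems [9]. In information theory, mixtures are standard universal codes, both classical [10] and quantum [11]. Ordering sequences by universal code length is known to give optimal guessing exponents [12]. To our knowledge, no Hamiltonian-independent method has been shown to attain the optimal error probability itself for distinguishing temperatures of an interacting system.

In this paper we show that a universal code length does so. The likelihood ratio of two Gibbs states is a small power of the Gibbs weight, so errors in the code length are strongly suppressed. We combine this with a proof that the energy cannot concentrate in a window much narrower than $\sqrt N$. Neither step assumes decay of correlations or uniqueness of the phase. All results are analytical.

Sections II A and II B define the model and the tasks. Section II C bounds the error of a general code-length detector. Section II D gives the main results, the comparison with Ref. [2] and a lower bound. Section III discusses limitations, and the appendices contain the proofs.

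## II. Methods

### A. The lattice $\phi^4$ field

On a periodic $d$-dimensional lattice with $N=L^d\ge2$ sites, let

$$H=\frac J2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\frac{m^2}2\sum_x\phi_x^2+\lambda\sum_x\phi_x^4 .\tag{1}$$

We take $J,\lambda>0$ and allow either sign of $m^2$, so the double-well model is included. With $\beta=1/T$, write $\beta H=\theta\cdot S$, where

$$\theta=\beta(J,m^2,\lambda),\qquad S=\Big(\tfrac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2,\ \tfrac12\sum_x\phi_x^2,\ \sum_x\phi_x^4\Big).$$

The Gibbs density is $p_\theta=e^{-\theta\cdot S}/Z_\theta$, and $\theta$ ranges over $\Theta=(0,\infty)\times\mathbb R\times(0,\infty)$.

### B. Problem setup

Let $\rho_\beta=e^{-\beta H}/Z(\beta)$ be either a classical Gibbs density or a Gibbs state on a finite-dimensional Hilbert space. In the classical case, $\operatorname{Tr}$ denotes integration. For temperatures $0<T_l<T_h$ with finite partition functions, define

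$$\gamma=\frac{\beta_l+\beta_h}2,\qquad s=\frac{T_h-T_l}{T_h+T_l},\qquad B=\frac{Z(\gamma)}{\sqrt{Z(\beta_l)Z(\beta_h)}}\le1 .$$

Then $\beta_l=\gamma(1+s)$ and $\beta_h=\gamma(1-s)$, and $B$ is the Bhattacharyya overlap of the two states.

A *score* $X$ is a function of the configuration, or a quantum observable. We use it for two tasks.

1. **Labelling.** One sample is cold with probability $w\in(0,1)$ and hot otherwise. We call it cold if $X\le t$. The error at the best threshold is $e_1(X)$.
2. **Ranking.** Two independent samples, one from each temperature, arrive in random order. We call the one with the larger score hot, breaking ties with a coin. The error is $e_2(X)=1-\mathrm{AUC}$, where AUC is the area under the receiver operating characteristic curve. No threshold or training data is needed.

Let $e_1^*$ and $e_2^*$ be the smallest errors available to an observer who knows $H$, $T_l$ and $T_h$ and has unlimited computing power. In the quantum case this observer may make any joint measurement, so these are the Helstrom errors. We bound the excess errors

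$$\Delta_i=e_i(X)-e_i^* .$$

Ref. [2] also asks whether two independently drawn samples have the same temperature. For $w=1/2$, comparing their labels gives error $2e_1(1-e_1)$. The optimum is $2e_1^*(1-e_1^*)$, since the trace norm of $(\rho_{\beta_l}-\rho_{\beta_h})^{\otimes2}$ factorizes. The excess error for that task is therefore at most $2\Delta_1$.

### C. Code length as a thermometer

Let $\sigma$ be a density or density operator with $\operatorname{Tr}\sigma\le1$, positive on the support of $\rho_\gamma$. Our score is its code length, and we measure the quality of $\sigma$ by the Rényi divergence of order two:

$$X=-\ln\sigma,\qquad R=\ln\operatorname{Tr}\big(\rho_\gamma^2\sigma^{-1}\big)\ge0 .\tag{2}$$

In particular, $\sigma\ge e^{-R_0}\rho_\gamma$ implies $R\le R_0$. For operators this holds because inversion reverses the operator order.

**Theorem 1.** *For every such $H$ and $\sigma$, we have $e_1^*\le B/2$, $e_2^*\le B^2/2$, and*

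$$\Delta_1\le B\sinh\!\big[s(R/2+\ln2)\big],\qquad \Delta_2\le B^2\sinh\!\big[s(R+\ln2)\big].\tag{3}$$

A small temperature gap makes the hyperbolic sine small, while a large gap makes $B$ small. To obtain a bound uniform in the gap, we use a condition on the spread of the energy:

$$P_\beta(\beta H\in I)\le\frac{\Lambda\,(|I|+1)}{\sqrt N}\quad\text{for all intervals }I\text{ and all }\beta\in[\beta_h,\beta_l].\tag{4}$$

It plays the role of a margin condition in classification theory [13]. We prove it below for both the scalar field and quantum spins.

**Theorem 2.** *If (4) holds and $N\ge2$, then*

$$\Delta_1,\ \Delta_2\le C\,\frac{(R+\ln N)^2}{N},\tag{5}$$

*where $C$ depends only on $\Lambda$.*

Thus $\sigma$ can be a very poor approximation to the Gibbs state. Any model with $R=o(\sqrt N)$, including a trained generative network, gives an asymptotically optimal detector.

### D. Novelty detection with an unknown Hamiltonian

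#### 1. The scalar field

Fix a continuous, positive probability density $\pi$ on $\Theta$, and set

$$X_N(\phi)=-\ln\int_\Theta p_\theta(\phi)\,\pi(\theta)\,d\theta .\tag{6}$$

This function is chosen once. It does not depend on the true couplings or temperatures.

**Theorem 3.** *For every $d$ and every compact $\Theta_0\subset\Theta$, there is a constant $C$ with the following property. Whenever $\beta(J,m^2,\lambda)\in\Theta_0$ for all $\beta\in[\beta_h,\beta_l]$, the score (6) satisfies*

$$\Delta_1,\ \Delta_2\le C\,\frac{\ln^2N}{N},\qquad e_2(X_N)\le CN^4e_2^* .$$

The set $\Theta_0$ may contain critical points and ordered phases. The first bound is uniform in $s$. It therefore covers gaps of order $N^{-1/2}$, as well as the finer gaps that become detectable where the specific heat diverges. The second bound shows that the score also attains the optimal exponential decay of the ranking error at a fixed gap.

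#### 2. Comparison with the autoencoder and the correlation function

The benchmark of Ref. [2] has $N=28^2$, $J=1$, $m^2=0.1$, $\lambda=0.01$, $T_h=1$ and $T_l=0.40$. For this comparison we use (6) with the three $\theta_j$ independent and log-uniform on $[10^{-9},10^9]$. Each coupling is then unknown over eighteen orders of magnitude. Appendix B 3 gives the last row below.

| Method | $1-\mathrm{AUC}$ | Status |
|---|---|---|
| Two-point function | $0.252$ | reported in [2] |
| Autoencoder | $0.003$ | reported in [2] |
| Code length | $<10^{-12}$ | proved |

The labelling error for $w=1/2$ is below $10^{-6}$. The bound still guarantees $\mathrm{AUC}>0.997$ when $T_l$ is raised to $0.60$. Our bounds refer to the exact Gibbs distribution, whereas the reported values come from a finite Monte Carlo data set.

#### 3. Quantum spin systems

Place a qubit at each site. List the non-identity Pauli strings of finite support on $\mathbb Z^d$, up to translation, as $P_1,P_2,\dots$, starting with a single-site string. Let $M_j$ be the sum of the $N$ translates of $P_j$ on the periodic lattice. Up to an additive constant, every nontrivial translation-invariant finite-range Hamiltonian has the form

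$$H=\sum_{j=1}^kh_jM_j,\qquad h\in\mathbb R^k\setminus\{0\}.\tag{7}$$

Let $\mathcal G=N^{-2}\mathbb Z\cap[-N,N]$ and define

$$\sigma_N=\sum_k\frac{2^{-k}}{|\mathcal G|^k}\sum_{\theta\in\mathcal G^k}\frac{e^{-\theta\cdot M}}{\operatorname{Tr}e^{-\theta\cdot M}},\qquad X_N=-\ln\sigma_N .\tag{8}$$

The outer sum runs over those $k\ge1$ for which $P_1,\dots,P_k$ fit in the lattice. The observable $X_N$ depends only on $d$ and $L$.

**Theorem 4.** *For every interaction (7) and all $0<T_-<T_+<\infty$, there is a constant $C$ such that measuring $X_N$ gives*

$$\Delta_1,\ \Delta_2\le C\,\frac{\ln^2N}{N}$$

*for all sufficiently large $N$ and all $T_-\le T_l<T_h\le T_+$.*

One measurement thus serves all of these Hamiltonians, even though they do not commute with one another. If only diagonal strings are listed, the same proof gives a function of the snapshot that works for all translation-invariant finite-range Ising-type models.

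The main step is to prove (4) at every temperature. Known central limit theorems for the energy assume decay of correlations [14]. The all-temperature convexity bound of Ref. [15] gives an energy variance of at least a constant, whereas (4) forces a variance of order $N$.

#### 4. The cost of not knowing the Hamiltonian

Fix $\gamma$ and a class of $e^{R_0}$ Hamiltonians that obey (4). The uniform mixture over the class has $R\le R_0$. By Theorem 2 its excess error is $O(R_0^2/N)$ whenever $R_0\ge\ln N$. This order cannot be improved in general.

**Theorem 5.** *Let $N\ge2$, let $n\ge1$ be an integer with $n\ln2\le\sqrt N$, and put $R_0=(n+1)\ln2$. There is a class of $e^{R_0}$ classical Hamiltonians, each obeying (4) with $\Lambda=\sqrt2$, with the following property. At $\gamma=1$ and $s=N^{-1/2}$, every ranking rule that does not know which member is present has*

$$\Delta_2\ge\frac{R_0^2}{512\,N}$$

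*for some member.*

Hence $R_0=o(\sqrt N)$ is the exact condition under which class size alone guarantees asymptotically optimal ranking.

## III. Conclusion and discussion

Ref. [2] gave evidence that a compressed representation can outperform particular physical and statistical measures. We have shown that a suitable code length asymptotically matches the best possible detector without being given the Hamiltonian. For the equilibrium systems treated here, no network or observable can improve on it by more than $O(\ln^2N/N)$.

The results have several limitations. They assume exact equilibrium and complete, noiseless samples. Labelling needs one calibrated threshold, although ranking needs none. The constants in the asymptotic bounds are not optimized. The Hamiltonians in Theorem 5 are nonlocal, and we do not determine whether the factor $\ln^2N$ in Theorems 3 and 4 is necessary.

Evaluating the score also requires partition functions. For couplings in a compact set with $m^2>0$, this is feasible in polynomial time. The proof in Appendix B still works when the integral (6) is replaced by a grid of spacing $1/N$. Each $p_\theta$ is log-concave, so $Z_\theta$ can be approximated within a factor of two in randomized polynomial time [16], which changes the bound on $R$ by a constant. We claim no efficient implementation for the double-well or quantum cases.

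## Appendix A: Error of a code-length detector

Throughout the appendices, $c$ and $C$ denote positive constants that do not depend on $N$ and may change from line to line.

### 1. Reduction to the intermediate temperature

In the classical case, put $K=-\ln\rho_\gamma=\gamma H+\ln Z(\gamma)$.

In the quantum case we use the Nussbaum–Szkoła construction [17]. Let $|i\rangle$ be an eigenbasis of $H$, with Gibbs weights $p_i(\beta)$. Let $|\psi_j\rangle$ be an eigenbasis of $\sigma$, with eigenvalues $\sigma_j$. Draw $(i,j)$ with probability $p_i(\beta)|\langle i|\psi_j\rangle|^2$, and put $K=-\ln p_i(\gamma)$ and $X=-\ln\sigma_j$.

The law of $X$ is then that of the quantum measurement. The law of $j$ given $i$ does not depend on $\beta$. Since Gibbs states of $H$ commute, the optimal quantum errors equal the optimal errors of this classical model. We can therefore treat both cases together.

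Let $\mathbb E$ denote expectation at inverse temperature $\gamma$, and let $D=X-K$. Direct summation gives

$$\mathbb Ee^{D}=e^R,\qquad \mathbb Ee^{-D}\le\operatorname{Tr}\sigma\le1 .\tag{A1}$$

The cold and hot laws have the following densities relative to the law at $\gamma$:

$$\frac{Z(\gamma)^{1+s}}{Z(\beta_l)}\,e^{-sK},\qquad \frac{Z(\gamma)^{1-s}}{Z(\beta_h)}\,e^{sK}.$$

Their product is the constant $B^2$.

*Labelling.* After multiplication by $w$ and $1-w$, these densities equal $\mu e^{\mp s(K-K_0)}$ for some $K_0$, where $\mu=\sqrt{w(1-w)}\,B\le B/2$. The optimal rule says cold when $K<K_0$. Put $G=|K-K_0|$, and let $\mathcal M$ be the event that a given rule disagrees with the optimal one. Then

$$e_1^*=\mu\,\mathbb Ee^{-sG},\qquad \text{excess error}=2\mu\,\mathbb E[\sinh(sG);\mathcal M].\tag{A2}$$

Choose the threshold $t=K_0+R/2$. On $\mathcal M$ we have $G\le Y:=|D-R/2|$. By (A1), $\mathbb Ee^Y\le2e^{R/2}$.

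*Ranking.* Use primes for an independent second sample at $\gamma$. The two orders, each weighted by $1/2$, have relative densities $\tfrac12B^2e^{\mp s(K-K')}$. With $G=|K-K'|$, every rule satisfies

$$e_2^*=\tfrac12B^2\,\mathbb Ee^{-sG},\qquad \text{excess error}=B^2\,\mathbb E[\sinh(sG);\mathcal M].\tag{A3}$$

For the rule that compares $X$ with $X'$, disagreement implies $G\le Y:=|D-D'|$. By (A1) and independence, $\mathbb Ee^Y\le2e^R$.

### 2. Proof of Theorem 1

The bounds on $e_i^*$ follow from (A2) and (A3). For $0<s<1$, the function $x\mapsto\sinh(s\ln x)=(x^s-x^{-s})/2$ is increasing and concave. Jensen's inequality gives

$$\mathbb E[\sinh(sG);\mathcal M]\le\mathbb E\sinh(sY)\le\sinh\!\big(s\ln\mathbb Ee^Y\big).$$

Inserting the two bounds on $\mathbb Ee^Y$ proves (3). ∎

### 3. Proof of Theorem 2

Suppose first that the heat capacity satisfies $\operatorname{Var}_\beta(\beta H)\ge\kappa N$ on $[\beta_h,\beta_l]$. Then $\ln Z(\beta)+\kappa N\ln\beta$ is convex there. Midpoint convexity gives

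$$B\le(1-s^2)^{\kappa N/2}\le e^{-\kappa Ns^2/2}.\tag{A4}$$

Put $\ell=R+\frac12\ln N$. If $\sqrt N<4\Lambda$ or $\ell+1>\sqrt N$, then (5) follows from $\Delta_i\le1$ by enlarging $C$. Assume that neither holds.

Let $v$ be the standard deviation of $\beta H$. Chebyshev's inequality and (4) give $3/4\le\Lambda(4v+1)/\sqrt N$. Hence $v\ge\sqrt N/(8\Lambda)$, and (A4) holds with $\kappa=1/(64\Lambda^2)$.

In both tasks, $\Delta_i\le B\,\mathbb E[\sinh(sG);\mathcal M]$ and $\mathbb Ee^Y\le2e^R$. We split the expectation at $G=\ell$.

By (4), the event $G\le\ell$ has probability at most $\Lambda(2\ell+1)/\sqrt N$. For ranking, this follows after conditioning on $K'$.

On $\mathcal M\cap\{G>\ell\}$ we have $Y\ge G>\ell$. For $y\ge0$,

$$\sinh[s(\ell+y)]\le e^y\big[\sinh(s\ell)+s\cosh(s\ell)\big]\le e^y\sinh[s(\ell+1)].$$

This part of the expectation is thus at most $\sinh[s(\ell+1)]\,e^{-\ell}\,\mathbb Ee^Y\le2\sinh[s(\ell+1)]/\sqrt N$. Adding the two parts,

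$$\Delta_i\le B\sinh[s(\ell+1)]\;\frac{\Lambda(2\ell+1)+2}{\sqrt N}.$$

Put $x=s\sqrt N$. Convexity of $\sinh$ on $[0,\infty)$ gives $\sinh[s(\ell+1)]\le(\ell+1)N^{-1/2}\sinh x$. By (A4), $B\sinh x\le e^{x-\kappa x^2/2}\le e^{1/(2\kappa)}$. This proves (5). ∎

## Appendix B: The scalar field

### 1. Spread of the energy

Write $\theta\cdot S=Q+U$, where $Q$ is quadratic and $U=\theta_3S_3$. Let $W=2Q+4U-N$. Integration by parts gives the virial identity

$$\langle\phi\cdot\nabla F\rangle=\langle FW\rangle\tag{B1}$$

for locally Lipschitz $F$ that, together with its gradient, grows at most polynomially. Taking $F=1$ and $F=W$ gives

$$\langle2Q+4U\rangle=N,\qquad V:=\langle W^2\rangle=\langle4Q+16U\rangle=2N+8\langle U\rangle .$$

Completing the square at each site shows that $2Q\ge-2U-N\theta_2^2/(8\theta_3)$. Therefore

$$\langle U\rangle\le\frac N2+\frac{N\theta_2^2}{16\theta_3},\qquad V\le6N+\frac{N\theta_2^2}{2\theta_3}.\tag{B2}$$

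Given a bounded interval $I$, choose $g$ with $g'=\mathbf 1_I$ and $|g|\le|I|/2$. Taking $F=g(Q+U)$ in (B1) yields

$$\big\langle\mathbf 1_I(Q+U)\,(N+W)\big\rangle=\big\langle g(Q+U)\,W\big\rangle .$$

By the Cauchy–Schwarz inequality,

$$P(\beta H\in I)\le\Big(\frac{|I|}2+1\Big)\frac{\sqrt V}{N}.\tag{B3}$$

Together with (B2), this proves (4) uniformly on compact subsets of $\Theta$.

Taking $F=Q+U$ in (B1) gives $\operatorname{Cov}(\beta H,W)=N$, so $\operatorname{Var}(\beta H)\ge N^2/V$. If $m^2\ge0$, then $Q\ge0$, so $\langle U\rangle\le N/4$ and $V\le4N$. In that case (A4) holds with $\kappa=1/4$.

### 2. Proof of Theorem 3

It suffices to treat large $N$; for each of the finitely many remaining $N$, the estimates below hold with a smaller cube of fixed size.

By (B2), $\langle S_3\rangle\le CN$ on compact sets. Since $S_2\le(N+S_3)/4$ and $S_1\le4dS_2$, the same bound holds for every $\langle S_j\rangle$.

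Let $\theta=\gamma(J,m^2,\lambda)$, and take $\theta'$ in the cube $\theta-[0,1/N]^3$. Each $S_j$ is nonnegative, so $p_{\theta'}\ge(Z_\theta/Z_{\theta'})\,p_\theta$ pointwise. Jensen's inequality gives

$$\frac{Z_\theta}{Z_{\theta'}}=\big\langle e^{-(\theta-\theta')\cdot S}\big\rangle_{\theta'}\ge e^{-(\theta-\theta')\cdot\langle S\rangle_{\theta'}}\ge c .$$

The cube has prior mass at least $cN^{-3}$. The mixture in (6) therefore dominates $cN^{-3}p_\theta$, and $R\le3\ln N+C$. Theorem 2 gives the first claim.

For the second claim, Theorem 1 gives $\Delta_2\le B^2e^R\le CN^3B^2$. The moment bounds and Markov's inequality place $K$ in an interval of length $CN$ with probability at least $1/2$. Cut this interval into unit pieces. The Cauchy–Schwarz inequality then gives $P(|K-K'|\le1)\ge c/N$. By (A3), $e_2^*\ge cB^2/N$, and the claim follows. ∎

### 3. The $28\times28$ benchmark

Here $N=784$, $s=3/7$ and $\theta=(1.75,\,0.175,\,0.0175)$.

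Suppose $e^{-\epsilon}\theta_j\le\theta_j'\le\theta_j$ for each $j$. Rescaling $\phi$ by $e^{\epsilon/2}$ gives

$$Z_{\theta'}\le Z_{e^{-\epsilon}\theta}=e^{\epsilon N/2}\int e^{-Q-e^\epsilon U}d\phi\le e^{\epsilon N/2}Z_\theta .$$

Hence $p_{\theta'}\ge e^{-\epsilon N/2}p_\theta$. The set of such $\theta'$ has prior mass $[\epsilon/(18\ln10)]^3$. Choosing $\epsilon=6/N$,

$$R\le3+3\ln(3N\ln10)<28.8 .$$

Equation (A4) with $\kappa=1/4$ gives $B^2\le(40/49)^{196}<e^{-39.77}$. By Theorem 1,

$$e_2\le e^{-39.77}\big(\tfrac12+\sinh12.65\big)<10^{-12},\qquad e_1\le e^{-19.88}\big(\tfrac12+\sinh6.47\big)<10^{-6}.$$

For $T_l=0.60$ we have $s=1/4$, and the same bound on $R$ applies. Then

$$e_2\le(15/16)^{196}\big(\tfrac12+\sinh7.375\big)<2.6\times10^{-3}.$$

## Appendix C: Quantum spin systems

### 1. Spread of the energy

**Lemma.** *For the Hamiltonian (7), condition (4) holds for all large $N$. The constant $\Lambda$ and the required size depend only on $d$, $k$, and positive upper and lower bounds on $\beta$ and $\max_j|h_j|$.*

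The proof replaces (B1) by an identity derived from the Kubo–Martin–Schwinger condition. Gaussian filtering of local operators is used in this way in Ref. [18], for Gibbs sampling and Hamiltonian learning.

Let $r$ bound the diameters of the strings in (7). Write $H|i\rangle=E_i|i\rangle$ and $\omega_{ji}=E_j-E_i$, and let $p_i$ be the Gibbs weights at $\beta$.

*Step 1: the energy is extensively negative.* Choose $j$ with the largest $|h_j|$. Select $n_0\ge cN$ translates $P$ of $P_j$ whose supports are more than $r$ apart. For $0<t<1$, consider the state

$$\tau=2^{-N}\prod_P\big(1-t\operatorname{sgn}(h_j)P\big).$$

No term of $H$ is a product of two or more selected strings, so $\operatorname{Tr}\tau H=-n_0t|h_j|$. The entropy of $\tau$ is at least $N\ln2-n_0t^2$. For small fixed $t$, the Gibbs variational principle gives $Z(\beta)\ge2^Ne^{cN}$. For small fixed $\epsilon>0$, it follows that

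$$P_\beta(H>-\epsilon N)\le2^Ne^{\beta\epsilon N}/Z(\beta)\le e^{-cN}.\tag{C1}$$

*Step 2: local operators change the energy of each low-energy eigenstate.* For a set $\mathcal N$ of sites, let $\mathcal E_{\mathcal N}(H)$ be the average of $AHA$ over all Pauli strings $A$ on $\mathcal N$. This average deletes exactly the terms of $H$ that meet $\mathcal N$.

Order the sites, and let $\mathcal N_x$ consist of the earlier sites within distance $r$ of $x$. Then $\mathcal E_{\mathcal N_x}(H)-\mathcal E_{\mathcal N_x\cup\{x\}}(H)$ is the sum of the terms whose first site is $x$. Summing over $x$ gives

$$H=\sum_ac_a\,(H-A_aHA_a),\qquad|c_a|\le1 .$$

The list $(A_a)$ contains at most $CN$ Pauli strings. Each has bounded diameter, and each site meets a bounded number of them. Identity strings contribute nothing and are dropped.

Define the symmetric weights $u_{ij}=\sum_a|\langle j|A_a|i\rangle|^2$. The decomposition of $H$ and the bound $\|[H,A_a]\|\le C$ give

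$$\sum_ju_{ij}|\omega_{ji}|\ge|E_i|,\qquad\sum_ju_{ij}\le CN,\qquad\sum_ju_{ij}\omega_{ji}^2\le CN .$$

Suppose $E_i\le-\epsilon N$. Terms with $|\omega_{ji}|>\Omega$ contribute at most $CN/\Omega$ to the first sum. This is at most $\epsilon N/2$ for a large constant $\Omega$. Applying the Cauchy–Schwarz inequality to the remaining terms gives

$$\sum_{j:\,|\omega_{ji}|\le\Omega}u_{ij}\,\omega_{ji}^2\ge cN .\tag{C2}$$

*Step 3: an analogue of the virial.* Let

$$F(\omega)=\omega e^{-\omega^2-\beta\omega/2}=\int f(t)e^{i\omega t}dt .$$

The function $f$ satisfies $|f(t)|\le C(1+|t|)e^{-t^2/4}$. With $A(t)=e^{iHt}Ae^{-iHt}$, define

$$\tilde A_a=\int f(t)A_a(t)\,dt,\qquad W_a=A_a\tilde A_a+\tilde A_a^\dagger A_a,\qquad W=\sum_aW_a .$$

Then $W$ is Hermitian, and $\langle j|\tilde A_a|i\rangle=F(\omega_{ji})\langle j|A_a|i\rangle$. The relation $e^{\beta\omega}F(\omega)=-F(-\omega)$ implies $\tilde A_a\rho_\beta=-\rho_\beta\tilde A_a^\dagger$. By cyclicity of the trace, every operator $O$ satisfies

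$$\langle OW_a\rangle=\big\langle[O,\tilde A_a^\dagger]A_a\big\rangle .\tag{C3}$$

The Lieb–Robinson bound [19] states that

$$\|[A_b(t),A_a(t')]\|\le Ce^{v|t-t'|-\nu\operatorname{dist}(a,b)},$$

with constants $v,\nu>0$ independent of $N$. Here $\operatorname{dist}(a,b)$ is the distance between the supports.

Since $f$ has Gaussian tails, the product rule for commutators gives $\|[W_b,\tilde A_a^\dagger]\|\le Ce^{-\nu\operatorname{dist}(a,b)}$. Taking $O=W_b$ in (C3) and summing over $a$ and $b$,

$$\langle W^2\rangle\le CN .\tag{C4}$$

This step uses only the locality of the dynamics, so it holds in every phase.

*Step 4: energy windows.* We have $\langle i|W|i\rangle=2\sum_ju_{ij}F(\omega_{ji})$ and $p_ie^{-\beta\omega_{ji}/2}=\sqrt{p_ip_j}$. Symmetrizing in $i$ and $j$ gives, for real $g$,

$$-\langle g(H)W\rangle=\sum_{i,j}u_{ij}\sqrt{p_ip_j}\,e^{-\omega_{ji}^2}\,\omega_{ji}\,[g(E_j)-g(E_i)].$$

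Given an energy interval $I$, let $g$ have slope one within distance $\Omega$ of $I$ and slope zero elsewhere. Center it so that $|g|\le|I|/2+\Omega$. Every term on the right is then nonnegative.

Keep only the terms with $E_i\in I$, $E_i\le-\epsilon N$ and $|\omega_{ji}|\le\Omega$. For these, $g(E_j)-g(E_i)=\omega_{ji}$ and $\sqrt{p_ip_j}\,e^{-\omega_{ji}^2}\ge cp_i$. By (C2), the Cauchy–Schwarz inequality and (C4),

$$cN\,P_\beta(H\in I,\ H\le-\epsilon N)\le|\langle g(H)W\rangle|\le C(|I|+1)\sqrt N .$$

Adding (C1) and rescaling the interval by $\beta$ proves the lemma. ∎

### 2. Proof of Theorem 4

For large $N$, round $\gamma h$ to a point $\hat\theta\in\mathcal G^k$, and put $\hat H=\hat\theta\cdot M/\gamma$. Since $\|M_j\|\le N$ and $\beta\le2\gamma$, we have $\beta\|H-\hat H\|\le2k/N$ at both temperatures.

The Gibbs state $\hat\rho_\gamma$ of $\hat H$ is one of the terms in (8). For $\hat H$ we therefore have $R\le k\ln(2|\mathcal G|)\le C\ln N$. The lemma applies to $\hat H$ with uniform constants. By Theorem 2, the excess errors for $\hat H$ are at most $C\ln^2N/N$.

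It remains to pass from $\hat H$ to $H$. Apply Pinsker's inequality in both directions and add the two relative entropies:

$$\|\rho_\beta-\hat\rho_\beta\|_1^2\le\beta\operatorname{Tr}(\rho_\beta-\hat\rho_\beta)(\hat H-H)\le\frac{2k}N\|\rho_\beta-\hat\rho_\beta\|_1 .$$

The states thus differ by at most $2k/N$ in trace norm. The error of every measurement, and hence also the optimal error, changes by $O(1/N)$. ∎

## Appendix D: Proof of Theorem 5

A configuration consists of $\phi\in\mathbb R^N$, a phase label $\zeta\in\{0,1\}$ and a string $b\in\{0,1\}^n$. Put $q=n\ln2$. For $z\in\{0,1\}$ and $a\in\{0,1\}^n$, define

$$H_{z,a}=\frac{|\phi|^2}2+\begin{cases}0,&\zeta=z,\ b=a,\\ +\infty,&\zeta=z,\ b\ne a,\\ q,&\zeta\ne z.\end{cases}$$

The string is frozen in phase $z$ and free in the other phase. The class has $2^{n+1}=e^{R_0}$ members.

The derivation of (B3) applies to the Gaussian part, with $U=0$ and $V=2N$. That part is independent of $(\zeta,b)$, so (4) holds with $\Lambda=\sqrt2$.

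The partition function is $Z(\beta)=(2\pi/\beta)^{N/2}(1+e^{(1-\beta)q})$. At $\gamma=1$, the two phases have equal weight. Since $sq\le1$ and $N\ge2$,

$$B^2=\frac{(1-1/N)^{N/2}}{\cosh^2(sq/2)}\ge\frac38 .$$

Choose $(z,a)$ uniformly at random, and average (A3) over this choice. In that formula both samples are drawn at $\gamma=1$. They have different phase labels with probability $1/2$. On this event the strings $b$ and $b'$ are independent and uniform, so the observed pair is independent of $z$. Moreover,

$$K-K'=y\pm q,\qquad y=\tfrac12\big(|\phi|^2-|\phi'|^2\big),$$

where the sign depends on $z$ and is a fair coin given the observed pair.

If also $|y|\le q/2$, then $G\ge q/2$, and every rule disagrees with the optimal one with probability $1/2$.

The variable $y$ is a difference of independent Gamma variables of shape $N/2\ge1$. It has variance $N$ and a symmetric log-concave density. Hence $t\mapsto P(|y|\le t)$ is concave on $[0,\infty)$. By Chebyshev's inequality it is at least $3/4$ at $t=2\sqrt N$, so $P(|y|\le q/2)\ge3q/(16\sqrt N)$.

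The average excess error is therefore at least

$$\frac38\cdot\frac{q}{2\sqrt N}\cdot\frac14\cdot\frac{3q}{16\sqrt N}\ge\frac{q^2}{128N}\ge\frac{R_0^2}{512N},$$

where we used $R_0\le2q$. Some member of the class has at least this excess error. ∎
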